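\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{problem}[theorem]{\sc Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[The length of a primitively generated braided bialgebra]
{On the Length of Primitively Generated Connected Braided Bialgebras}
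\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni proved that a primitively generated braided bialgebra $A$ is the
enveloping algebra of its space $P$ of primitive elements when $P$ has
combinatorial rank at most one, and that in general $A$ is the limit of a
tower of enveloping algebras. We bound the number of steps needed. If the
Nichols algebra of $P$ requires non-primitive relations in $s$ degrees, the
PBW property has to be tested only in these degrees, and then $s+1$ steps
suffice. The case $s=0$ is Ardizzoni's theorem. For semisimple braidings in
characteristic zero, with relations in degrees from $m$ to $d$, the hard
Lefschetz theorem gives the bound $\lfloor d/m\rfloor$. For $d<2m$ one step
suffices and nothing has to be tested. On the other hand, we construct a
five-dimensional $P$ of combinatorial rank two for which the tower never stops.
\end{abstract}

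\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field. The lifting method of Andruskiewitsch and Schneider
\cite{AS} studies a pointed Hopf algebra over $K$ by presenting a Nichols
algebra and then deforming its relations. Primitive relations are easy to
deform. The others are treated in successive rounds, each relation becoming
primitive once those of the earlier rounds are imposed. This paper is about
the number of rounds, in the setting of connected braided bialgebras.

Let $A$ be a braided bialgebra generated by its space $P$ of primitive
elements, with braiding $c_P$, and let $\varphi:T(P,c_P)\to A$ be the canonical
projection. Dividing $T(P,c_P)$ by the primitive elements of $\ker\varphi$, one
obtains the universal enveloping algebra $U^{[1]}=U(P,c_P,b_P)$ of \cite{A1}.
Repeating the operation gives a tower
\[
T(P,c_P)=U^{[0]}\to U^{[1]}\to U^{[2]}\to\cdots\to A .
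\]
We call \emph{length} of $A$ the least $k=\ell(A)\le\infty$ with $U^{[k]}=A$.
The length of the Nichols algebra $\B(V,c)$ is Kharchenko's \emph{combinatorial
rank} $\kappa(V,c)$ \cite{Kh2}, called strongness degree in \cite{A1}. The main
result of \cite{A1} (Theorems 6.3 and 6.5; see also \cite{A2}) states that if
$\kappa(P,c_P)\le1$, then $A$ is of PBW type and $\ell(A)\le1$. The closest
results beyond this case are the following.

\begin{itemize}
\item The algebra $A$ is always the direct limit of the tower
\cite[Theorem 6.9]{A4}. It need not be of PBW type, and it is so exactly when
it is a lifting of $\B(P,c_P)$ \cite{A5}.
\item If $\B(V,c)$ is defined by relations of degree at most $d$, then
$\kappa(V,c)\le d-1$ \cite[Corollary A.11]{A1}; see also \cite{A3}. This
covers quadratic Nichols algebras. The rank is known exactly for some
quantum groups, see e.g.\ \cite{KA}.
\item Westerland \cite{We} recovers $A$ in a single step, for finitely braided
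$A$ in characteristic zero, from a space larger than $P$ carrying more
operations.
\end{itemize}

Write $\B(P,c_P)=T(P,c_P)/I$. Let $m$ be the least degree of a minimal
relation and let $d$ be the supremum of these degrees. Call $n$
\emph{critical} if the minimal relations of degree $n$ cannot all be chosen
primitive in $T(P,c_P)$, and let $D$ be the set of critical degrees. Then
$\kappa(P,c_P)\le1$ means $D=\emptyset$. Consider the condition
\begin{equation}\label{star}
\varphi(I^n)\subseteq K+P+\cdots+P^{n-1}\qquad\text{for every }n\in D.
\end{equation}
It holds for every lifting of $\B(P,c_P)$, and it is empty in the situation of
\cite{A1}. We prove two results.

\begin{enumerate}
\item[1)] Over any field and for any braiding, (\ref{star}) implies that $A$ is
of PBW type and that $\ell(A)\le|D|+1$ (Theorem \ref{thm:general}).
\item[2)] Suppose that $\operatorname{char}K=0$, that $\dim P<\infty$ and that
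the braid groups act semisimply on the tensor powers of $P$. This covers
diagonal braidings and Yetter-Drinfeld modules over finite groups. Then no
degree below $2m$ is critical, and (\ref{star}) implies
\[
\ell(A)\le\lfloor d/m\rfloor
\]
(Theorem \ref{thm:main}). In particular $\kappa(P,c_P)\le\lfloor d/m\rfloor$.
If $d<2m$, for instance if the relations are quadratic and cubic, then
$A\simeq U(P,c_P,b_P)$ with no further hypothesis.
\end{enumerate}

\noindent\textbf{Optimality.} The extension of \cite{A1} that one would most
like to have is $\ell(A)\le\kappa(P,c_P)$. We disprove it, and we show that
the hypotheses above are needed.

\begin{itemize}
\item There is an $A$ of PBW type, with $P$ five-dimensional of diagonal type,
such that $\kappa(P,c_P)=2$ and $\ell(A)=\infty$ (Example \ref{ex:infinite}).
\item Without (\ref{star}) the length is unbounded, already for diagonal
braidings with $d=4$ (Example \ref{ex:nonPBW}).
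\item The bound $|D|+1$ is attained for every value of $|D|$, and 2) fails
without semisimplicity (Example \ref{ex:jordan}).
\item For $m=2$ every value of the bound $\lfloor d/m\rfloor$ is attained, and
2) fails for diagonal braidings in every positive characteristic
(Example \ref{ex:half}).
\item For every $m$, the degree $2m$ can be critical (Example \ref{ex:2m}).
\end{itemize}
We do not know whether every value of $\lfloor d/m\rfloor$ is attained when
$m\ge3$.\medskip

\noindent\textbf{Methodology.} Result 1) is elementary. It refines, in the
filtered setting, the degree count of \cite[Proposition A.2]{A1}, by which
each step of the tower settles one more degree. The core of 2) is
Theorem \ref{thm:gap}, by which each step settles $m$ more degrees. To prove it
we use the equivalence of Kapranov and Schechtman \cite{KS} between graded
braided bialgebras and factorizable perverse sheaves, under which Nichols
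algebras become intersection complexes. (Truncations of this equivalence are
studied in \cite{CER}.) The theorem is reduced to the surjectivity of a map in
cohomology. In the appendix we deduce this surjectivity from the hard
Lefschetz theorem of Sabbah and Mochizuki. The examples are bosonizations, and
they are collected in Section \ref{sec:examples}.

\section{Preliminaries}

In this section we fix the notation. Braided vector spaces and braided
bialgebras are as in \cite[Section 2]{A1}. Unless otherwise stated, braidings
need not be invertible and dimensions need not be finite.

\begin{claim}
Let $(V,c)$ be a braided vector space and let $T=T(V,c)=\bigoplus T^n$. Set
$T^+=\bigoplus_{n\ge1}T^n$ and $T_{(n)}=\bigoplus_{i\le n}T^i$, and filter
$T\otimes T$ by total degree in the same way. For a subspace $X\subseteq T$ put
\[
X_{(n)}=X\cap T_{(n)},\qquad X^\sharp=X\otimes T+T\otimes X .
\]
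We write $x_i$ for the component of degree $i$ of $x\in T$, and
$\rD(x)=\Delta(x)-x\otimes1-1\otimes x$. For $n\ge2$ let
$E^n=T^n\cap\ker\rD$. The Nichols algebra $\B=\B(V,c)=T/I$ is a graded
subcoalgebra of the tensor coalgebra $T^c(V)$. Hence
\begin{equation}\label{eq:strict}
x\in T^n,\quad n\ge2,\quad\rD(x)\in I^\sharp\quad\Longrightarrow\quad x\in I.
\end{equation}
By induction on the degree, $I$ contains every graded coideal of $T$ that
vanishes in degrees $0$ and $1$.
\end{claim}

\begin{definition}
An integer $n\ge2$ is a \textbf{relation degree} if
$I^n\ne VI^{n-1}+I^{n-1}V$. It is \textbf{critical} if
$I^n\ne E^n+VI^{n-1}+I^{n-1}V$. The set of critical degrees is denoted by $D$.
If $I\ne0$, we denote by $m$ the least relation degree and by $d\le\infty$ the
supremum of the relation degrees.
\end{definition}

Since $I^m=E^m$, every critical degree $n$ satisfies $m<n\le d$. Moreover
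$D=\emptyset$ if and only if the spaces $E^n$ generate $I$.

\begin{definition}
Let $A$ be a primitively generated connected braided bialgebra. We apply the
notation above to $(V,c)=(P(A),c_P)$. Let $\varphi:T\to A$ be the canonical
projection and let $J=\ker\varphi\subseteq T^+$. Put $J^{[0]}=0$, and let
$J^{[k+1]}$ be the ideal generated by
\[
\{x\in J\mid\rD(x)\in(J^{[k]})^\sharp\}.
\]
The quotients $U^{[k]}=T/J^{[k]}$ are the braided bialgebras of \cite{A4}. The
\textbf{length} $\ell(A)$ is the least $k$ with $J^{[k]}=J$, or $\infty$ if
there is none. We set $\kappa(V,c)=\ell(\B(V,c))$.
\end{definition}

For $z\in E^n$ we have $b_P(z):=\varphi(z)\in V$, and the elements $z-b_P(z)$
generate $J^{[1]}$. Thus $U^{[1]}$ is the algebra $U(P,c_P,b_P)$ of \cite{A1}.

\begin{claim}
Let $L^n=\{x_n\mid x\in J_{(n)}\}$ and $L=\bigoplus L^n$. Then $T/L$ is the
graded bialgebra associated to the filtration $\varphi(T_{(n)})$ of $A$. Since
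$J_{(1)}=0$, we get $L\subseteq I$. One says that $A$ is of \textbf{PBW type}
if $L=I$. In that case $\varphi(T_{(n)})$ is the coradical filtration and
$\gr A\simeq\B$, see \cite[Section 3]{A5}. Condition (\ref{star}) says that
$L^n=I^n$ for $n\in D$. If $I=0$, then $J=0$ and $\ell(A)=0$. From now on we
assume $I\neq0$.
\end{claim}

\section{Critical degrees and length}

In this section the field and the braiding are arbitrary, and $A$ is a
primitively generated connected braided bialgebra.

\begin{lemma}\label{lem:lift}
Let $n\ge2$, and assume that $L^{n-1}=I^{n-1}$ and $I^n=Z+VI^{n-1}+I^{n-1}V$
for a subspace $Z$. Let $J'$ be an ideal with
$J_{(n-1)}\subseteq J'\subseteq J$, such that every element of $Z$ has the form
$x_n$ with $x\in J'_{(n)}$. Then $L^n=I^n$ and $J_{(n)}\subseteq J'$.
\end{lemma}

\begin{proof}
Every element of $VI^{n-1}+I^{n-1}V$ is the component of degree $n$ of an
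element of $VJ_{(n-1)}+J_{(n-1)}V\subseteq J'_{(n)}$. So every element of $I^n$
has the form $x_n$ with $x\in J'_{(n)}$, and $L^n=I^n$. Given $y\in J_{(n)}$,
choose such an $x$ with $x_n=y_n$. Then $y-x\in J_{(n-1)}\subseteq J'$.
\end{proof}

Computing the kernel of $\varphi\otimes\varphi$ on $T_{(n)}\otimes T_{(n)}$,
we find
\begin{equation}\label{eq:kernel}
J^\sharp\cap(T_{(n)}\otimes T_{(n)})\subseteq(J_{(n)})^\sharp .
\end{equation}
For $0\le k<\ell(A)$, let $e_k$ be the least $n$ with
$J_{(n)}\not\subseteq J^{[k]}$.

\begin{theorem}\label{thm:general}
Assume (\ref{star}). Then $A$ is of PBW type, $m=e_0<e_1<\cdots$, and
$e_k\in D$ for $1\le k<\ell(A)$. In particular, if $D$ is finite, then
$A\simeq U^{[|D|+1]}$ as a braided bialgebra.
\end{theorem}

\begin{proof}
We prove $L^n=I^n$ by induction. It is clear for $n\le1$, and it is assumed for
$n\in D$. For the other $n$, apply Lemma \ref{lem:lift} with $Z=E^n$ and
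$J'=J$, lifting $z\in E^n$ to $z-b_P(z)$. Hence $A$ is of PBW type and $e_0=m$.

Let $k\ge1$ and $n=e_k$. If $n\notin D$, the same lifts allow us to apply
Lemma \ref{lem:lift} with $J'=J^{[k]}$. This gives $J_{(n)}\subseteq J^{[k]}$,
a contradiction. So $e_k\in D$.

Finally let $k\ge0$, $n=e_k$ and $x\in J_{(n)}$. Then $\rD(x)$ lies in
$J^\sharp\cap(T_{(n-1)}\otimes T_{(n-1)})$, hence in $(J^{[k]})^\sharp$ by
(\ref{eq:kernel}). Thus $J_{(n)}\subseteq J^{[k+1]}$, and the sequence $(e_k)$
is strictly increasing.
\end{proof}

\section{Semisimple braidings}

In this section we show that, for semisimple braidings, $e_{k+1}\ge e_k+m$.

\begin{definition}
We call $(V,c)$ \textbf{semisimple} if $\operatorname{char}K=0$,
$\dim V<\infty$, $c$ is invertible, and each $V^{\otimes n}$ is a semisimple
representation of the braid group on $n$ strands.
\end{definition}

In characteristic zero and finite dimension, braidings of diagonal type are
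semisimple, since the pure braid group has finite index and acts diagonally.
So are Yetter-Drinfeld modules over finite groups, since the braid groups act
through finite quotients (see \cite[Section 1]{We}). Unitary braidings over
$\CC$ are further examples.

\begin{claim}\label{KS}
We recall the results of \cite{KS} that we use. Let $K=\CC$, $\dim V<\infty$
and $c$ invertible. Let $\mathcal V$ be the category of finite-dimensional
comodules over the FRT bialgebra of $c$. It is an abelian braided category
which contains $V$ and induces $c$ on it \cite[VIII.6]{Ka}.

Let $R$ be a graded bialgebra with components in $\mathcal V$ and $R^0=\CC$.
Denote by $\Omega_nR$ the part of internal degree $n$ of the cobar complex
$R^+\to R^+\otimes R^+\to\cdots$, which starts in cohomological degree $1$.
Thus $H^1(\Omega_nR)=P(R)\cap R^n$. By \cite[Theorems 3.3.1 and 3.3.3]{KS},
after forgetting the comodule structures, there are perverse sheaves
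$\cP_n(R)$ on $\operatorname{Sym}^n\CC$ with the properties below. They are
constructible for the stratification by multiplicities, and everything is
functorial in $R$.
\begin{enumerate}
\item[(a)] The stalk and the costalk at $0$ are the bar and cobar complexes:
\begin{gather*}
H^{-j}(\operatorname{Sym}^n\CC,\cP_n(R))=H^{-j}(\cP_n(R)_0)
=\Tor^R_j(\CC,\CC)^n,\\
H^j_{\{0\}}(\cP_n(R))=H^j(\Omega_nR).
\end{gather*}
\item[(b)] The stalk of $\cP_n(R)$ at a divisor with multiplicities
$n_1,\dots,n_k$ is $\bigotimes_i\cP_{n_i}(R)_0$.
\item[(c)] $\cP_n(\B)$ is the intermediate extension of the local system on
the reduced divisors given, up to the sign character, by the braid group
representation $V^{\otimes n}$.
\end{enumerate}
\end{claim}

Let $I\langle e\rangle$ be the ideal of $T$ generated by the $I^i$ with $i<e$.
It is also a coideal. For $n\ge2$ put
\[
Z^n_e=\{x\in T^n\mid\rD(x)\in I\langle e\rangle^\sharp\}.
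\]
Then $I\langle e\rangle^n\subseteq Z_e^n\subseteq I^n$ by (\ref{eq:strict}),
and $Z^n_m=E^n$.

\begin{theorem}\label{thm:gap}
Let $(V,c)$ be semisimple and let $m\le e\le n<e+m$. Then
\[
I^n=Z_e^n+VI^{n-1}+I^{n-1}V .
\]
\end{theorem}

\begin{proof}
The braiding is defined over a finitely generated field, which embeds in
$\CC$. In characteristic zero, both semisimplicity and the conclusion are
unaffected by extension of scalars. So we may assume $K=\CC$.

Let $I'=I\langle e\rangle+(Z^n_e)$ and $R=T/I'$. The components of $I'$ are
built from kernels, images and sums of morphisms of $\mathcal V$, so $R$ is a
graded bialgebra in $\mathcal V$. The ideals $I'$ and $I\langle e\rangle$ agree
below degree $n$, and $I'^n=Z^n_e$. Therefore
\begin{equation}\label{eq:noprim}
H^1(\Omega_nR)=0=H^1(\Omega_n\B).
\end{equation}
We have $\Tor_2^{\B}(\CC,\CC)=I/(VI+IV)$, and likewise for $R$. So we must
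prove that $\Tor_2^R(\CC,\CC)^n\to\Tor_2^{\B}(\CC,\CC)^n$ is onto.\smallskip

\emph{Step 1. The map $H^j(\Omega_nR)\to H^j(\Omega_n\B)$ is surjective for
$j\ge2$ and injective for $j\ge3$.}
Let $C$ be the kernel of $\Omega_nR\to\Omega_n\B$. It suffices to show that
$H^j(C)=0$ for $j\ge3$. The kernel $M$ of $R\to\B$ is a $\B$-bicomodule that
vanishes below degree $e$. So is $\overline M=M/(M\cdot M)$, and
$\overline M$ agrees with $M$ below degree $2e$. As $n<2e$, at most one factor
of a homogeneous tensor in $\Omega_nR$ has degree at least $e$. Hence
\[
C^j=\bigoplus_{a+b=j-1}
\big((\B^+)^{\otimes a}\otimes\overline M\otimes(\B^+)^{\otimes b}\big)^n,
\]
and $C$ is, up to a shift, the part of degree $n$ of the two-sided cobar
complex of $\overline M$.

Right multiplication makes $\overline M$ a right Hopf module over $\B$. By the
fundamental theorem on Hopf modules \cite[\S3]{Ta},
$\overline M\simeq M_0\otimes\B$ as a right comodule, where $M_0$ is the left
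subcomodule of right coinvariants. Taking cohomology in the index $b$ first, we
obtain
\[
H^j(C)=\operatorname{Cotor}^{j-1}_{\B}(\CC,M_0)^n .
\]
Only the components $\B^i$ with $i\le n-e<m$ enter this group. For these $i$
the inclusion $\B^i\subseteq T^c(V)^i$ is an equality, by dimension. So we may
replace $\B$ by the tensor coalgebra $T^c(V)$, over which
$\operatorname{Cotor}^i$ vanishes for $i\ge2$.\smallskip

\emph{Step 2. Passage to sheaves.}
Let $X\simeq\CC^{n-1}$ be the space of divisors with sum zero and let
$X^\times=X\setminus\{0\}$. Translation identifies $\operatorname{Sym}^n\CC$
with $\CC\times X$ as a stratified space. So $\cF_R=\cP_n(R)|_X[-1]$ is
perverse, and by (a)
\[
H^{-1}(X,\cF_R)=\Tor_2^R(\CC,\CC)^n,\qquad
H^j_{\{0\}}(\cF_R)=H^{j+1}(\Omega_nR).
\]
The same holds for $\cF_\B$. By (\ref{eq:noprim}), the groups $H^{-1}_{\{0\}}$
and $H^0_{\{0\}}$ vanish for both sheaves, so their $H^{-1}$ does not change on
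restriction to $X^\times$. It remains to prove that
\begin{equation}\label{eq:goal}
H^{-1}(X^\times,\cF_R)\to H^{-1}(X^\times,\cF_\B)\quad\text{is onto.}
\end{equation}

On the $k$-dimensional stratum with multiplicities $n_1,\dots,n_k$, the stalk
cohomology of $\cP_n(R)$ in degree $-k$ is
$\bigotimes_i\Tor_1^R(\CC,\CC)^{n_i}$, by (a) and (b). Since $R$ is generated
in degree one, this is zero unless all $n_i=1$. Thus $\cF_R$ has no nonzero
quotient supported on the discriminant. By (b), the map $\cF_R\to\cF_\B$ is an
isomorphism outside the discriminant. By (c), it is then an epimorphism. Let
$\cN$ be its kernel.

Step 1 gives $H^j_{\{0\}}(\cN)=0$ for $j\ge2$. Since $X$ is affine, Artin's
vanishing theorem \cite[4.1]{BBD} gives $H^j(X,\cN)=0$ for $j\ge1$. Therefore
\begin{equation}\label{eq:vanish}
H^j(X^\times,\cN)=0\qquad\text{for }j\ge1.
\end{equation}

\emph{Step 3. Hard Lefschetz.}
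Dilations act on $X$ with weights $2,\dots,n$. Let $\mu\subseteq\CC^*$ be the
group of roots of unity of order dividing $n!$, and consider
\[
X^\times\xrightarrow{\ f\ }Y=X^\times/\mu\xrightarrow{\ \pi\ }
S=X^\times/\CC^*=\mathbb P(2,\dots,n).
\]
Here $Y$ is the complement of the zero section in the line bundle
$\mathcal O(-n!)$, whose dual is ample. Choose a smooth dense open
$S_0\subseteq S$ over which $f$ is \'etale and all divisors are reduced.

Over $S_0$, the sheaves $\cF_R$ and $\cF_\B$ are the same semisimple local
system. By Step 2, $\cF_R$ is a quotient of its perverse extension by zero,
and $\cF_\B$ is its intermediate extension. As $f$ is finite, $f_*$ is exact on
perverse sheaves, commutes with both extensions and preserves cohomology. The
direct image of a semisimple complex local system under a finite covering is
semisimple. So, in view of (\ref{eq:vanish}), Proposition \ref{pro:HL} applies
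to $f_*\cF_R\to f_*\cF_\B$. It gives (\ref{eq:goal}).
\end{proof}

To pass from $\B$ to $A$ we show that deforming a relation only adds terms
whose degree is lower by at least $m-1$.

\begin{lemma}\label{lem:drop}
If $A$ is of PBW type, then $I^n\subseteq J_{(n)}+T^+_{(n-m+1)}$ for all $n$.
\end{lemma}

\begin{proof}
We first prove by induction that $J_{(n)}\subseteq I+T_{(n-m+1)}$. For $n<m$ we
have $J_{(n)}=0$, because $L\subseteq I$. Let $n\ge m$ and $x\in J_{(n)}$.
Using a basis of $T^+$ compatible with $J$ and with the filtration, we get
\[
\rD(x)\in\sum_{a+b=n,\ a,b\ge1}
\big(J_{(a)}\otimes T_{(b)}+T_{(a)}\otimes J_{(b)}\big)
\subseteq I^\sharp+(T\otimes T)_{(n-m+1)} .
\]
For $i>n-m+1$ it follows that $\rD(x_i)\in I^\sharp$, so $x_i\in I$ by
(\ref{eq:strict}). This proves the claim.

Now let $r\in I^n$ and write $r=x_n$ with $x\in J_{(n)}$. Then
$r=x-\sum_{i<n}x_i$. The terms with $i>n-m+1$ belong to $I^i$, and we conclude
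by induction on $n$.
\end{proof}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $A$ be a primitively generated connected braided bialgebra such that
$(P,c_P)$ is semisimple.
\begin{enumerate}
\item[i)] Every critical degree is at least $2m$.
\item[ii)] If (\ref{star}) holds and $d<\infty$, then
$A\simeq U^{[\lfloor d/m\rfloor]}$ as a braided bialgebra.
\item[iii)] If $d<2m$, then $A$ is of PBW type and $A\simeq U(P,c_P,b_P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) This is Theorem \ref{thm:gap} for $e=m$.

ii) By Theorem \ref{thm:general}, $A$ is of PBW type and $m\le e_k\le d$ for
$k<\ell(A)$. Fix such a $k$ and put $e=e_k$, so that
$J_{(e-1)}\subseteq J^{[k]}$. Applying Lemma \ref{lem:drop} to the generators
of $I\langle e\rangle$, we get
\begin{equation}\label{eq:approx}
I\langle e\rangle^a\subseteq J^{[k]}+T^+_{(a-m+1)}\qquad\text{for all }a.
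\end{equation}
Let $e\le n<e+m$ and $z\in Z^n_e$. By Lemma \ref{lem:drop}, $z=x+y$ with
$x\in J_{(n)}$ and $y\in T^+_{(n-m+1)}$. In particular $x_n=z$. Since
$n-m+1\le e$, (\ref{eq:approx}) shows that
\[
\rD(x)=\rD(z)-\rD(y)=u+v\quad\text{with}\quad
u\in(J^{[k]})^\sharp,\quad v\in(T^+\otimes T^+)_{(e)} .
\]
Now $v\in T_{(e-1)}\otimes T_{(e-1)}$, and $v=\rD(x)-u\in J^\sharp$. By
(\ref{eq:kernel}), $v\in(J^{[k]})^\sharp$. Hence $x\in J^{[k+1]}$.

By Theorem \ref{thm:gap} we can therefore apply Lemma \ref{lem:lift}, with
$Z=Z_e^n$ and $J'=J^{[k+1]}$, successively for $n=e,\dots,e+m-1$. We obtain
$J_{(e_k+m-1)}\subseteq J^{[k+1]}$. It follows that $(k+1)m\le e_k\le d$ for
every $k<\ell(A)$, that is, $\ell(A)\le d/m$.

iii) By i) we have $D=\emptyset$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{corollary}
If $(V,c)$ is semisimple and $d<\infty$, then
$\kappa(V,c)\le\lfloor d/m\rfloor$.
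\end{corollary}

\begin{proof}
Take $A=\B(V,c)$ in Theorem \ref{thm:main}.
\end{proof}

For semisimple braidings, the next result extends the theorem on quadratic
algebras \cite[Theorem 9.5]{A1}.

\begin{corollary}
Let $A$ be a connected braided bialgebra with $(P,c_P)$ semisimple. Assume that
the graded algebra $\gr A$ of the coradical filtration is generated in degree
one, with quadratic and cubic relations. Then $A\simeq U(P,c_P,b_P)$.
\end{corollary}

\begin{proof}
Since $\gr A$ is coradically graded and generated in degree one, it equals
$\B(P,c_P)$, and $A$ is primitively generated. Moreover $d\le3<2m$.
\end{proof}

\section{Some braided bialgebras of length greater than one}
\label{sec:examples}

In this section we prove the optimality statements of the introduction. We
first recall some standard facts; see \cite{HS} for bosonization.

\begin{claim}\label{twist}
The square of the antipode acts on $T^n$ as the full twist of the braid group.
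It also fixes the primitive elements of every braided bialgebra quotient of $T$
(cf.\ \cite{Fa}). For a diagonal braiding with matrix $(q_{ij})$, the full
twist acts in multidegree $\gamma$ by the scalar
\[
\theta(\gamma)=\prod_iq_{ii}^{\gamma_i(\gamma_i-1)}
\prod_{i<j}(q_{ij}q_{ji})^{\gamma_i\gamma_j}.
\]
So $\theta(\gamma)=1$ whenever a multigraded quotient of $T$ has a nonzero
primitive element of multidegree $\gamma$. This applies to a minimal relation
of degree $n$, since it is primitive in $T/I\langle n\rangle$.
\end{claim}

\begin{claim}\label{boson}
Let $G$ be an abelian group and let $H$ be a primitively generated Hopf algebra
in ${}^G_G\mathcal{YD}$. By a \emph{module} we mean a Yetter-Drinfeld module
$N$ over $H\#KG$, with coaction $\delta$. Its \emph{singular} vectors are the
elements of $\Sing(N)=\delta^{-1}(KG\otimes N)$.

For $R=T(N)$ or $\B(N)$, let $R\#H=R\otimes H$ be the Hopf algebra in
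${}^G_G\mathcal{YD}$ whose bosonization is $R\#(H\#KG)$. It is graded by the
degree in $R$. Let $r\in R^j$ with $j\ge1$, and let $h\in H$. The component of
bidegree $(j,0)$ of $\Delta(rh)$ is $rh_{(1)}\otimes h_{(2)}$. The component of
bidegree $(0,j)$ of $\Delta(r)$ is $\delta(r)$, with the elements of $G$
replaced by $1$. Consequently
\[
P(R\#H)=P(H)\oplus\Sing(P(R)).
\]
For $W\in{}^G_G\mathcal{YD}$, the induced module $H\otimes W$ satisfies
$T(H\otimes W)\#H=H*T(W)$, the free product.

Suppose that $H$ is graded and that $H^1$ has a basis $(x_i)$ of diagonal type,
where $x_i$ has degree $g_i\in G$ and character $\chi_i$. Put
$q_{ij}=\chi_j(g_i)$. Let $\partial_iv$ be the coefficient of $x_i$ in
$\delta(v)$, with the elements of $G$ replaced by $1$. For $v$ of degree
$g\in G$, the Yetter-Drinfeld condition gives
\begin{equation}\label{eq:partial}
\partial_i(x_jv)=q_{ji}\,x_j\partial_iv+\delta_{ij}(1-t_i)v,
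\qquad t_i=\chi_i(g)g_i .
\end{equation}
If $v$ is singular, it gives by induction
\begin{equation}\label{eq:string}
\delta(x_i^av)=\sum_{b=0}^a\binom ab_{q_{ii}}x_i^bg_i^{a-b}g\otimes
x_i^{a-b}\prod_{l=a-b}^{a-1}(1-q_{ii}^lt_i)v .
\end{equation}
When $G$ is not specified, a diagonal braiding is realized over the free
abelian group on the given basis.
\end{claim}

For a module $Q$, define submodules $Q_s$ by $Q_0=0$ and
$Q_{s+1}/Q_s=H\cdot\Sing(Q/Q_s)$.

\begin{lemma}\label{lem:lower}
Let $\widehat N\to N$ be an epimorphism of modules. Let
$W\subseteq\Sing(\widehat N)$ be a subobject in ${}^G_G\mathcal{YD}$ which
generates $\widehat N$ and is mapped isomorphically onto $\Sing(N)$. Then
$A=\B(N)\#H$ is primitively generated and $P(A)=P(H)\oplus W$.

Let $Q$ be the lowest nonzero homogeneous component of
$\ker(T(\widehat N)\to\B(N))$. If $Q_s\ne Q$, then $\ell(A)>s$.
\end{lemma}

\begin{proof}
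The first assertion follows from \ref{boson}. The map $\varphi$ factors through
a surjective bialgebra map $\psi:T\to\widehat A=T(\widehat N)\#H$. Let $j$ be
the degree of $Q$. Then $\psi(J)=\ker(\widehat A\to A)=QH\oplus F$, where $F$
is the part of degree greater than $j$. Each $Q_sH\oplus F$ is an ideal, and it
suffices to show that it contains $\psi(J^{[s]})$.

This is clear for $s=0$. Assume it for $s$, and let $x\in J$ with
$\rD(x)\in(J^{[s]})^\sharp$. Let $y\in(Q/Q_s)\otimes H$ be the class of the
component of degree $j$ of $\psi(x)$. The bidegree $(j,0)$ of $\rD\psi(x)$
shows that $y$ is coinvariant under $\mathrm{Id}\otimes\Delta_H$, so
$y\in Q/Q_s$. The bidegree $(0,j)$ shows that $y$ is singular. Hence
$\psi(x)\in Q_{s+1}H\oplus F$.
\end{proof}

Suppose that $\widehat N=N=N_1\oplus N_2$ and that
$Q'=\ker(c^2-1)|_{N_1\otimes N_2}$ is nonzero. Then $Q=\ker(1+c)$, and
$v\mapsto v-c(v)$ identifies $Q'$ with a direct summand of $Q$. So we may use
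$Q'$ in place of $Q$ in the lemma.

We begin with the counterexample to $\ell(A)\le\kappa(P,c_P)$.

\begin{example}\label{ex:infinite}
\emph{In characteristic zero there is an $A$ of PBW type, with $P$
five-dimensional of diagonal type, such that $\kappa(P,c_P)=2$ and
$\ell(A)=\infty$.}

For $\lambda\in\{0,1\}$, let $H_\lambda$ be the enveloping algebra of the Lie
algebra with basis $x,y,h$, where $[x,y]=\lambda h$ and $h$ is central. Let
$G=\langle g_1,g_2\rangle\simeq\mathbb Z^2$ coact trivially on $H_\lambda$, and
let both $g_a$ act by $\tau:(x,y,h)\mapsto(2x,y/2,h)$. Let $w_a$ have degree
$g_a$, with $g_bw_a=3^{\delta_{ab}}w_a$. The vector $hw_a$ is singular in the
induced module, so we have quotient modules $N_a=K[x,y]w_a$. Put
$N=N_1\oplus N_2$ and $A_\lambda=\B(N)\#H_\lambda$.

We use generating series. The letters $\xi,\eta$ denote linear combinations of
$x,y$ with formal coefficients, and $w_a(\xi)=e^\xi w_a$. Since $e^\xi$ is
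grouplike,
\begin{gather*}
\delta(w_a(\xi))=e^\xi g_ae^{-\xi}\otimes w_a(\xi),\\
c(w_a(\xi)\otimes w_b(\eta))
=3^{\delta_{ab}}\,w_b(\xi+\tau\eta-\tau\xi)\otimes w_a(\xi).
\end{gather*}
We also use the following remark. Modulo $h$, let $v$ be a singular vector of
degree $g_a$ or $g_1g_2$ that generates a free $K[x,y]$-module. By
(\ref{eq:partial}), $\partial_x$ and $\partial_y$ act on $K[x,y]v$ as nonzero
multiples of the partial derivatives. So the singular vectors of $K[x,y]v$ are
the multiples of $v$.

It follows that $A_\lambda$ is generated by
$P(A_\lambda)=P=\langle x,y,h,w_1,w_2\rangle$, whose braiding is diagonal and
independent of $\lambda$. The algebra $A_0$ is graded with $P$ in degree one,
so $A_0=\B(P,c_P)$. Give $h$ weight $2$ and the other generators weight $1$.
The braiding of $N$ does not depend on $\lambda$, so $A_0$ and $A_1$ have the
same finite dimension in each weight. For $A_1$, the inclusion $L\subseteq I$
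is therefore an equality. Thus $A_1$ is of PBW type.

For $\eta=\alpha x+\beta y$ define $v_{ij}\in N_1\otimes N_2$ by
\[
v(\eta)=w_1(-\tau\eta)\otimes w_2(\eta)=\sum_{i,j}\alpha^i\beta^jv_{ij}.
\]
We have $e^\xi v(\eta)=w_1(\xi-\tau\eta)\otimes w_2(\xi+\eta)$, and $1+\tau$ is
invertible. So the $v_{ij}$ form a basis of $N_1\otimes N_2$ over $K[x,y]$. The
formula for $c$ gives $c^2v(\eta)=v(\tau^2\eta)$, that is,
$c^2v_{ij}=4^{i-j}v_{ij}$. Hence $Q'=\bigoplus_iK[x,y]v_{ii}$. Moreover
\[
\delta(v(\eta))
=e^{-\tau\eta}e^{\tau^2\eta}e^{\tau\eta}e^{-\tau^2\eta}g_1g_2\otimes v(\eta)
=e^{\frac32\lambda\alpha\beta h}g_1g_2\otimes v(\eta),
\]
so that
\begin{equation}\label{eq:vii}
\delta(v_{ii})=\sum_{j=0}^i\frac{(3\lambda/2)^j}{j!}\,
h^jg_1g_2\otimes v_{i-j,i-j}.
\end{equation}

Let $\lambda=1$. We claim that $Q'_s=\bigoplus_{i<s}K[x,y]v_{ii}$. Assume this
for $s$. By the remark, a singular vector of $Q'/Q'_s$ is a linear combination
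of the $v_{ii}$. By (\ref{eq:vii}), the singular ones are the multiples of
$v_{ss}$. This proves the claim, and Lemma \ref{lem:lower} gives
$\ell(A_1)=\infty$.

Let $\lambda=0$. The algebra $T(N)\#H_0$ is the quotient of $T(P,c_P)$ by the
primitive elements $[x,y]$ and $[h,p]$, $p\in P$. In it the elements
$v_{ii}-c(v_{ii})$ are primitive, by (\ref{eq:vii}). The quotient by these
elements agrees with $A_0$ in the multidegrees where $w_1$ and $w_2$ each occur
at most once. In the other multidegrees it has no primitive elements, because
$\theta(\gamma)$ has positive $3$-adic valuation. So this quotient is
$\B(P,c_P)$, and $\kappa(P,c_P)\le2$. Equality holds by
Theorem \ref{thm:general}, since $\ell(A_1)>1$.
\end{example}

\begin{example}\label{ex:jordan}
\emph{In characteristic zero, for each $k\ge1$ there is a finite-dimensional
$(V,c)$, with $c$ invertible, such that $\kappa(V,c)=k=|D|+1=d-1$.}

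Let $G=\langle g,g'\rangle\simeq\mathbb Z^2$ and $H=K[x]$, with $x$ invariant
of degree $g$. Let $W=K[z]/(z^k)$ have degree $g'$, with $g$ acting by $1-z$
and $g'$ by $3$. Put $V=Kx\oplus W$ and $\widehat N=H\otimes W=K[x,z]/(z^k)$.
By (\ref{eq:string}), the span $Q$ of the $x^jz^i$ with $i+j\ge k$ is a
submodule, and
\[
\partial(x^jz^i)=jx^{j-1}z^{i+1}.
\]
Hence $N=\widehat N/Q$ has $\Sing(N)=W$. On tensors with $j$ factors from $W$,
the full twist is $3^{j(j-1)}$ times a unipotent operator. So $T(N)\#H$ has no
primitive elements outside $V$. It therefore equals $\B(V,c)$, and also its
quotient $\B(N)\#H$. It is defined by the relations $x^jz^{k-j}\in\widehat N$,
$1\le j\le k$, of degrees $2,\dots,k+1$. Thus $d\le k+1$.

All the monomials in $Q$ involve $x$. So, if $v\in Q$ and
$\partial v\in z^{k-s}\widehat N$ with $s<k$, then $v\in z^{k-s-1}\widehat N$.
By induction $Q_s\subseteq z^{k-s}\widehat N$, and $x^k\notin Q_{k-1}$. We
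conclude that $k\le\kappa(V,c)\le|D|+1\le d-1\le k$.
\end{example}

In the next example the same nilpotent operator $z$ comes from the
multiplication of $A$, so that the braiding does not detect it.

\begin{example}\label{ex:nonPBW}
\emph{In characteristic zero, for each $k\ge1$ there is a primitively generated
$A$ with $\ell(A)\ge k$, such that $P$ is finite-dimensional of diagonal type
and $\B(P,c_P)$ has relations only in degrees $2$ and $4$.}

Let $G=\langle g_x,g_y,g_w\rangle\simeq(\mathbb Z/2)^2\times\mathbb Z$.
Consider $x,y,w$ of these degrees, with
\[
q_{xx}=q_{yy}=q_{yx}=q_{wx}=q_{wy}=-1,\qquad
q_{xy}=q_{xw}=q_{yw}=1,\qquad q_{ww}=3.
\]
Let $H$ be generated by $x,y$, subject to the centrality of the primitive
elements $z'=x^2$ and $z=y^2$. Then $p=xy+yx$ is central, and $H$ is a Clifford
algebra over $K[z',z,p]$ with basis $1,x,y,xy$. One computes
$\rD(p)=2y\otimes x$, and $\rD(u)=4z\otimes z'$ for $u=p^2$.

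So $O=K[z',z,u]$ is a central Hopf subalgebra of $H\#KG$, isomorphic to the
coordinate ring of the Heisenberg group, and $H$ is free of rank $8$ over $O$.
The quotient $\overline H=H/O^+H$ is the well-known $8$-dimensional Nichols
algebra of type $A_2$ at $-1$. Comparing Hilbert series, we see that $O$ is the
algebra of $\overline H$-coinvariants. Hence
$P(H)=\langle x,y\rangle\oplus P(O)=\langle x,y,z',z\rangle$.

Let $Hw$ be the induced module, and let $\mathfrak a\subseteq O$ be a proper
monomial ideal such that $\mathfrak aHw$ is a submodule. We claim that
\begin{equation}\label{eq:singO}
\Sing(Hw/\mathfrak aHw)\subseteq(O/\mathfrak a)w .
\end{equation}
Let $v\neq0$ be singular of bidegree $(a,b)$ in $x,y$. By \ref{twist},
$(-1)^{ab+a+b}=1$, so $a$ and $b$ are even. Thus $v=(f+f'xpy)w$ with
$f,f'\in O/\mathfrak a$. The operator $\partial_x$ is $O$-linear, since it only
depends on the coaction of $\overline H$. By (\ref{eq:partial}),
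\[
\partial_x(xpyw)=2pyw-x\partial_x(pyw)\in2pyw+Kzxw .
\]
So $\partial_xv=0$ forces $f'=0$, which proves (\ref{eq:singO}).

Let $\widehat N=Hw/(z',z^k)Hw$ and $W=K[z]w\subseteq\widehat N$. The
Yetter-Drinfeld condition gives
\[
\delta(u^jz^iw)=(1\otimes u-4z'\otimes z)^j(g_w\otimes z^iw).
\]
Hence $Q=(u,z)^k\widehat N$ and the $z^i\widehat N$ are submodules. By
(\ref{eq:singO}), a singular vector in the quotient of $\widehat N$ by one of
them has the form $f(u,z)w$, where $z(\partial f/\partial u)w=0$ in that
quotient. So $N=\widehat N/Q$ has $\Sing(N)=W$. As in Example \ref{ex:jordan},
with $u$ in place of $x$, we get $Q_s\subseteq z^{k-s}\widehat N$ and
$u^kw\notin Q_{k-1}$. By Lemma \ref{lem:lower}, $A=\B(N)\#H$ has $\ell(A)\ge k$
and $P=\langle x,y,z',z\rangle\oplus W$.

The braiding of $P$ is diagonal, and $z',z$ braid with $P$ by the flip. The
algebra $\overline H*T(W)=T(\overline H\otimes W)\#\overline H$ has no
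primitive elements of degree at least $2$ in $W$, by \ref{twist}. Those of
degree $1$ in $W$ lie in $W$, by (\ref{eq:singO}) for $\mathfrak a=O^+$. Hence
$\B(P,c_P)=(\overline H*T(W))\otimes K[z',z]$. Its relations are quadratic,
except for $(xy)^2+(yx)^2=0$.
\end{example}

\begin{example}\label{ex:half}
\emph{In characteristic zero, for each $k\ge1$ there is a diagonal braiding
with $m=2$, $d=2k$ and $\kappa(V,c)=k$. In characteristic $p$, for each
$n\ge p$ there is a diagonal braiding, over a suitable field, with $d\le n+2$
and $\kappa(V,c)\ge n+2-p$.}

Let $q,t\in K^*$ be multiplicatively independent. Let $V$ have basis
$x_1,\dots,x_n,w_1,w_2$. Take all the diagonal entries of the braiding matrix
equal to $q$, take $q_{w_1x_i}=t$ and $q_{w_2x_i}=t^{-1}$, and take all the
other entries equal to $1$. By \ref{twist}, each generator occurs at most once
in a minimal relation. So $d\le n+2$.

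Let $H=K[x_1,\dots,x_n]$, which is a Nichols algebra, and let
$N_a=H\otimes Kw_a$. By (\ref{eq:partial}) and (\ref{eq:string}),
$\Sing(N_a)=Kw_a$. So $\B(V,c)=\B(N_1\oplus N_2)\#H$.

Distinct $x_i$ commute and braid by the flip. Hence $N_1\otimes N_2$, with the
operator $c^2$, is the $n$-th tensor power of the corresponding space for
$n=1$, and $x_i,\partial_i$ act on the $i$-th factor. For $n=1$, the part of
degree at most one in $x$ has basis $v_0=w_1\otimes w_2$, $v_1=xv_0$ and
$v_2=xw_1\otimes w_2$. From (\ref{eq:string}) we get
\begin{gather*}
\partial v_0=\partial v_1=0,\qquad\partial v_2=(1-t)v_0,\\
c^2v_0=v_0,\qquad c^2v_1=v_1,\qquad c^2v_2=v_2+(1-t)v_1 .
\end{gather*}
Let $F_s$ be spanned by the tensors $v_{i_1}\otimes\cdots\otimes v_{i_n}$ with
fewer than $s$ factors $v_2$, together with the components in which some $x_i$
occurs at least twice. It is stable under $H$. If $v$ is multihomogeneous and
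$\partial_iv\in F_s$ for all $i$, then $v\in F_{s+1}$. Hence
$Q'_s\subseteq F_s$.

For $n=2k-2$, the vector $(v_1\otimes v_2-v_2\otimes v_1)^{\otimes(k-1)}$ lies
in $Q'$ and not in $F_{k-1}$. So $\kappa(V,c)\ge k$. In characteristic zero,
Theorem \ref{thm:main} then forces $m=2$, $d=2k$ and $\kappa(V,c)=k$.

On $\langle v_1,v_2\rangle^{\otimes n}$ we have $c^2=\prod_i(1+C_i)$, where the
$C_i$ commute and $C_i^2=0$. In characteristic $p$ it follows that
$(c^2-1)^p=0$ there, so $(c^2-1)^{p-1}v_2^{\otimes n}\in Q'$. In this vector,
each tensor with exactly $p-1$ factors $v_1$ has coefficient
$(p-1)!\,(1-t)^{p-1}\ne0$. So it does not lie in $F_{n-p+1}$, and
$\kappa(V,c)\ge n+2-p$.
\end{example}

\begin{example}\label{ex:2m}
\emph{For each $m\ge2$ there is a complex diagonal braiding with least relation
degree $m$ and with $2m\in D$.}

Let $V$ have basis $x,w_1,\dots,w_m$. For a parameter $q$, put $q_{xx}=q$,
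$q_{xw_a}=1$ and $q_{w_ax}=q^{1-m}$. Put $q_{w_aw_b}=2$, except for
$q_{w_1w_2}=2^{1-m(m-1)}$. The product of the $q_{w_aw_b}$ over $a\ne b$ is
$1$. By Kharchenko's existence theorem \cite{Kh1}, this implies that $T$
contains a nonzero primitive element $v$ which is multilinear in
$w_1,\dots,w_m$.

Let $H=\CC[x]$. By (\ref{eq:string}), $N=\bigoplus_aHw_a/x^mHw_a$ is a module
for every $q$. Let $\zeta$ be a primitive $m$-th root of unity. As $x^mN=0$,
the $q$-binomial formula shows that Lusztig's divided power
$x^{(m)}=x^m/(m)_q!$, acting on $N^{\otimes m}$, is regular at $q=\zeta$. It
commutes with the braid group. By (\ref{eq:string}), the coefficient of $x^m$
in $\delta(x^{(m)}v)$ is
\[
\frac{1}{(m)_q!}\prod_{l=0}^{m-1}\big(1-q^{l+m(1-m)}\big)\,v .
\]
It is nonzero at $q=\zeta$, where the numerator and the denominator both have a
simple zero.

Now set $q=\zeta$, and let $Q$ be the kernel of $N^{\otimes m}\to\B(N)$. Then
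$r=x^{(m)}v\in Q$. The element $x^m$ is central in $\widehat A=T(N)\#H$ and
acts by zero on $Q$. By (\ref{eq:string}), $x^m$ does not occur in
$\delta(Q_1)$. So $r\notin Q_1$.

In a multidegree with $j$ letters $w_a$, where $2\le j<m$, we have
$|\theta(\gamma)|\ne1$. Also $\Sing(N)=\langle w_1,\dots,w_m\rangle$ by
(\ref{eq:string}). So the primitive elements of $\widehat A$ of degree at most
$m$ in the $w_a$ form the space $V\oplus\CC x^m\oplus\Sing(Q)$. Since
$\widehat A$ agrees with $T$ up to total degree $m$, the least relation degree
is $m$.

The element $r$ has total degree $2m$. It vanishes in $\B(N)\#H$, hence in its
quotient $\B(V,c)$. As $r\notin Q_1$, it is not in the ideal of $\widehat A$
generated by the primitive elements of degree at least two. So some degree
$n\le2m$ is critical, and $n=2m$ by Theorem \ref{thm:main}.
\end{example}

The examples leave the following question open.

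\begin{problem}
Let $m\ge3$ and $k\ge2$. Is there a semisimple $(V,c)$ with least relation
degree $m$, with $d=km$ and with $\kappa(V,c)=k$?
\end{problem}

\appendix
\section{A consequence of the hard Lefschetz theorem}

In this appendix we prove the geometric result used for Theorem \ref{thm:gap}.
Sheaves have complex coefficients. We rely on two facts.
\begin{itemize}
\item Let $\overline\cF$ be a semisimple perverse sheaf on a complex projective
variety $S$, and let $\eta$ be an ample class. Then
$\eta:H^{-1}(S,\overline\cF)\to H^1(S,\overline\cF)$ is bijective. This is part
of the hard Lefschetz theorem of Sabbah and Mochizuki \cite{Sa,Mo}; see
\cite[Section 2]{dC} for singular $S$. For finite monodromy it goes back to
\cite{BBD}.
\item Let $\pi$ be smooth and surjective, with connected fibres of dimension
one. Then $\pi^*[1]$ is exact and fully faithful on perverse sheaves, and its
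image is closed under subquotients \cite[4.2.5, 4.2.6]{BBD}.
\end{itemize}

\begin{proposition}\label{pro:HL}
Let $S$ be an irreducible complex projective variety, and let $\pi:Y\to S$ be
the complement of the zero section in a line bundle with ample dual. Let
$S_0\subseteq S$ be smooth, open and dense, and let $j:Y_0=\pi^{-1}(S_0)\to Y$
be the inclusion. Let $\cL$ be a semisimple local system on $Y_0$, shifted so
as to be perverse. Consider epimorphisms of perverse sheaves
\[
{}^pj_!\cL\to\cG\to\cF=j_{!*}\cL,
\]
and put $\cN=\ker(\cG\to\cF)$. If $H^i(Y,\cN)=0$ for all $i\ge1$, then
$H^{-1}(Y,\cG)\to H^{-1}(Y,\cF)$ is onto.
\end{proposition}

\begin{proof}
The loop in a fibre of $\pi$ is central in the fundamental group of $Y_0$. As
$\cL$ is semisimple, it is the direct sum of the eigenspaces $\cL_\lambda$ of
this loop. Let $\mathcal E_\lambda$ be the local system of rank one on $\CC^*$
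with monodromy $\lambda$. Over an open subset of $S$ trivializing $\pi$, the
sheaf ${}^pj_!\cL_\lambda$ has the form $\cP\boxtimes\mathcal E_\lambda[1]$. By
the second fact above, so do all its subquotients.

Consequently the sheaves ${}^pj_!\cL_\lambda$ have no common simple
constituents, and the sequence $0\to\cN\to\cG\to\cF\to0$ is a direct sum of
sequences indexed by $\lambda$. The summands with $\lambda\ne1$ have no
cohomology, since $H^*(\CC^*,\mathcal E_\lambda)=0$. So we may assume
$\cL=\cL_1$. Then $\cL$ descends to $S_0$, and our sequence is obtained by
applying $\pi^*[1]$ to an exact sequence
\[
0\to\overline\cN\to\overline\cG\to\overline\cF\to0
\]
of perverse sheaves on $S$, with $\overline\cF$ semisimple.

Let $\eta$ be the first Chern class of the dual line bundle. For
$\cP=\pi^*\overline\cP[1]$ we have the Gysin sequence
\[
H^{i+1}(S,\overline\cP)\to H^i(Y,\cP)\to H^i(S,\overline\cP)
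\xrightarrow{\ \eta\ }H^{i+2}(S,\overline\cP).
\]
For $\cP=\cN$ it shows that $\eta$ is injective on $H^i(S,\overline\cN)$ for
all $i\ge1$. These groups vanish for large $i$, so $H^1(S,\overline\cN)=0$.
Hence $H^0(S,\overline\cG)\to H^0(S,\overline\cF)$ is onto.

For $\cP=\cF$ and $i=-1$, the hard Lefschetz theorem shows that
$H^0(S,\overline\cF)\to H^{-1}(Y,\cF)$ is onto. The composite of these two
surjections factors through $H^{-1}(Y,\cG)$, which proves the proposition.
\end{proof}

\end{document}
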